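\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\title{One site frequency spectrum determines the life history \\ of an exponentially growing population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The site frequency spectrum (SFS) of a growing population has mainly been used to fit one or two parameters of a birth-death process. We show that a single spectrum determines an entire age-dependent branching process. The lifetime distribution, the offspring distribution, and the rates of neutral mutation per birth and per unit time can all be estimated consistently, up to the unit of time and without parametric assumptions on the two distributions. If some mutations are tied to births, noisy bulk sequencing data suffice. If none are, we identify exactly what such data determine. We also find a sharp threshold for genealogical reconstruction: the limiting mutation frequencies determine the clonal tree if and only if an individual has, on average, at most one offspring that acquires no mutation.
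\\

\noindent {\bf Keywords:} Site frequency spectrum; Bellman-Harris process; Identifiability; Nonparametric estimation; Clonal tree; Infinite sites model.\\

\noindent {\bf MSC2020 Classification:} 60J85, 62G20, 60F15, 92D15, 92D25.
\end{abstract}

\section{Introduction}

The site frequency spectrum (SFS) of a population lists, for each $j$, how many mutations are carried by exactly $j$ individuals. For a tumor it is often the main genetic information available, since bulk sequencing reports the frequency of each mutation but not which mutations share a cell. One would like to read from it how often cells die, how variable the cell cycle is, how many mutations arise per division, and how the clones descend from one another.

Much of the theory concerns the expected spectrum under neutral exponential growth. Durrett \cite{durrett}, Williams et al.~\cite{williams} and Bozic et al.~\cite{bozic} showed that the mean number of mutations with frequency above $f$ follows a $1/f$ law. This law reveals one number, the effective mutation rate, in which mutation and cell death are confounded. Gunnarsson, Leder and Foo \cite{glf} observed that for a birth-death process, the smallest frequencies separate the two. Limit theorems for the random spectrum were obtained by Lambert \cite{lambert}, Cheek and Antal \cite{cheek} and Schweinsberg and Shuai \cite{ss}, and recently for driver mutations by Ahmed et al.~\cite{ahmed1,ahmed2}. Our starting point is the work of Gunnarsson, Leder and Zhang \cite{glz}. They proved a strong law for each entry of the SFS of a Markov branching process, and deduced consistent estimators for the extinction probability and the effective mutation rate of a birth-death process.

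Those estimators rely on exponential lifetimes, and the assumption matters. For a population with a regular cell cycle and no death at all, the estimated extinction probability converges to about $0.92$ (Section \ref{sec:application}). This raises the basic question of what one spectrum determines when the model is not known in advance.

In this work, we answer the question for supercritical Bellman-Harris processes. The lifetime and offspring distributions are unknown, and so are the mutation rates per birth and per unit time. Theorem \ref{thm:complete} shows that the spectrum of one population determines all four, up to the unit of time. Theorem \ref{thm:sequencing} shows that sequencing data, which only resolve large frequencies, still determine all four when the mutation rate per birth is positive. When it is zero, they determine the process formed by the infinite lines of descent, and bulk data determine nothing more. Theorem \ref{thm:tree} gives the exact mutation rates at which the mutation frequencies determine the clonal tree.

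The information comes from structure that averaging removes. Mutations on one branch of the genealogy have the same frequency and form a cluster in the spectrum. The frequency of a branch is the sum of the frequencies of its children, and we prove that accidental relations of this kind do not occur, even approximately. Many small pieces of the genealogy can therefore be recognized in the spectrum. We establish a law of large numbers for these pieces and show that its limit can be inverted. Our results concern identifiability and consistency. The estimators are tuned to work for all models at once, and we make no claim about their efficiency at present sequencing depths.

The paper is organized as follows. Section 2 sets up the model and Section 3 states the results. Section 4 proves Theorems \ref{thm:complete} and \ref{thm:sequencing} from four lemmas. Section 5 gives an explicit estimator of the extinction probability that is valid for every lifetime distribution. Section 6 contains the remaining proofs.

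\section{Model}

\subsection{Branching process model with neutral mutations}

The population starts from one newborn individual. An individual lives for a time $L$ with law $G$ and is then replaced by $\xi$ offspring. The number $\xi$ is independent of $L$ and has law $u=(u_k)_{k\ge0}$, mean $m$ and generating function $f$. An individual acquires a Poisson number of mutations with mean $w$ at birth, and further mutations at rate $\nu$ during its life. Given $L$, its total number $K$ of new mutations is thus Poisson with mean $w+\nu L$. Individuals behave independently, and mutations are neutral, inherited and all distinct. We assume that
\begin{itemize}
\item $G$ has a bounded density and a finite mean;
\item $u$ has finite variance, $m>1$ and $u_1=0$;
\item $w,\nu\ge0$ and $w+\nu>0$.
\end{itemize}
The condition $u_1=0$ says that every life ends in a death or a true division.

Write $\hat G(z):=E[e^{-zL}]$. The growth rate $\lambda$ solves $m\hat G(\lambda)=1$. The spectrum at a given population size does not depend on the unit of time, so we choose the unit in which
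\[
\lambda=1 .
\]
In other units, $G$ and $\nu$ below should be read as the law of $\lambda L$ and as $\nu/\lambda$. We call $\theta=(G,u,w,\nu)$ the \emph{life history} and let $\Theta$ be the set of all life histories satisfying these conditions. Convergence of probability laws always means weak convergence.

Let $Z(t)$ be the population size at time $t$, and let $\tau_N:=\inf\{t:Z(t)\ge N\}$. Let $\Omega_\infty$ be the event of survival, $q:=P(\Omega_\infty)$ and $p:=1-q$. The letters $C$ and $\delta$ denote positive constants which may depend on $\theta$ and change from line to line. In almost sure statements, $O(\cdot)$ may hide a random constant.

\subsection{Special case: Cell division}

If $u_0+u_2=1$, each cell either dies or divides in two, and $p=u_0/u_2$. If in addition $G$ is exponential, $Z$ is a birth-death process. The model of \cite{glz} has exponential $G$ and $w=0$.

\subsection{Asymptotic behavior}\label{sec:asymptotic}

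Individuals carry Ulam-Harris labels $v$. We write $|v|$ for the generation and $b_v$ for the birth time of $v$, and $L_v,\xi_v,K_v$ for its variables. Put $\beta:=mE[Le^{-L}]$ and $\rho:=m\hat G(2)<1$. The martingale $W^{(d)}:=\sum_{|v|=d}e^{-b_v}$ has increments with variances $\rho^d\operatorname{Var}(\xi e^{-L})$. It therefore converges in $L^2$ to a limit $W$ with mean one, which is almost surely positive on $\Omega_\infty$. If $W_v$ is the same limit for the subtree of $v$, then $W=e^{-L}\sum_{i\le\xi}W_i$. On $\Omega_\infty$ we define the \emph{frequency} of $v$ as
\[
X_v:=e^{-b_v}W_v/W .
\]

An individual is \emph{prolific} if it has infinitely many descendants. Given $\Omega_\infty$, the prolific individuals form a Galton-Watson tree with generating function $(f(p+qs)-p)/q$ \cite[Section I.12]{athreya}. In this tree, the probability of exactly one child is $\gamma:=f'(p)<1$. A \emph{branch} is a maximal chain of prolific individuals in which each but the last has exactly one prolific child. The frequency is constant along a branch $e$, and we denote it by $X_e$.

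The branches form a Bellman-Harris process of their own. A branch consists of $H$ individuals, where $P(H=h)=(1-\gamma)\gamma^{h-1}$ for $h\ge1$. Its length $L^*$ is the sum of their lifetimes. Its number of mutations $K^*$ is conditionally Poisson with mean
\[
\Lambda^*:=wH+\nu L^* .
\]
Its number of children $\xi^*\ge2$ is independent of these variables. The laws $G^*$ of $L^*$ and $u^*$ of $\xi^*$ are given by
\begin{equation}\label{eq:skeleton}
\frac1{\hat G^*}-1=\frac1{1-\gamma}\Big(\frac1{\hat G}-1\Big),\qquad
f^*(s)=\frac{f(p+qs)-p-\gamma qs}{q(1-\gamma)} .
\end{equation}
Again $G^*$ has a bounded density and finite mean, $u^*$ has finite variance, and the growth rate is $1$. We call the pair $\theta^*$ consisting of $u^*$ and the law of $(L^*,\Lambda^*)$ the \emph{skeleton} of $\theta$. Starred quantities such as $m^*,\beta^*,W^*$ refer to the process of branches.

\subsection{Site frequency spectrum}

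Let $C^i(t)$ be the number of individuals that carry mutation $i$ at time $t$, which is zero before $i$ occurs. The SFS and the total number of mutations are
\[
S_j(t):=\#\{i:C^i(t)=j\},\quad j\ge1,\qquad M(t):=\sum_{j\ge1}S_j(t).
\]

\emph{Sequencing data of depth $n\le N$} are collected at time $\tau_N$. Given the population, each mutation $i$ receives a count $\hat C^i$, distributed as the number of carriers among $n$ individuals drawn uniformly with or without replacement. The counts may depend on each other in any way, so a sample of $n$ cells is included. We speak of \emph{bulk data} when the counts are conditionally independent binomials. Only the numbers $\#\{i:\hat C^i=j\}$ for $j\ge2$ are reported, since variants seen once cannot usually be told from sequencing errors.

Let $X^i$ be the frequency of the individual in which mutation $i$ arises, and let $K_e$ be the number of mutations on branch $e$. The \emph{limiting spectrum} is the point measure
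\[
\Pi:=\sum_{i:X^i>0}\delta_{X^i}=\sum_eK_e\,\delta_{X_e}.
\]
A branch is \emph{visible} if $K_e\ge1$. We will see that distinct branches have distinct frequencies. Number the visible branches by decreasing frequency. The \emph{clonal tree} is the ancestor relation among them, viewed as a partial order on $\{1,2,\dots\}$.

\section{Results}

\subsection{General case}

Our first theorem states that one spectrum determines the whole life history.

\begin{theorem}\label{thm:complete}
There is a $\Theta$-valued estimator $\hat\theta(t)$, depending only on $(S_j(t))_{j\ge1}$ and $Z(t)$, such that for every $\theta\in\Theta$, almost surely on $\Omega_\infty$,
\[
\lim_{t\to\infty}\hat\theta(t)=\lim_{N\to\infty}\hat\theta(\tau_N)=\theta .
\]
\end{theorem}

\begin{proof} Section \ref{sec:mainproof}. \end{proof}

The complete spectrum is rarely available. The second theorem describes what is left in sequencing data, where the depth may grow arbitrarily slowly.

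\begin{theorem}\label{thm:sequencing}
There is a $\Theta$-valued estimator $\hat\theta_N$, depending only on the sequencing data and their depth $n=n_N\le N$, such that the following hold for every $\theta\in\Theta$, conditional on $\Omega_\infty$.
\begin{enumerate}[(1)]
\item If $n_N\to\infty$, the skeleton of $\hat\theta_N$ converges to $\theta^*$ in probability.
\item If $n_N\to\infty$ and $w>0$, then $\hat\theta_N\to\theta$ in probability.
\item If $\tilde\theta\in\Theta$ has the same skeleton as $\theta$, there is $\delta>0$ such that for $n_N\le N^\delta$, the total variation distance between the laws of the bulk data under $\theta$ and under $\tilde\theta$ tends to zero.
\end{enumerate}
\end{theorem}

\begin{proof} Section \ref{sec:mainproof}. \end{proof}

If $w=0$ and $p>0$, part (3) applies to $\tilde\theta=(G^*,u^*,0,\nu)\ne\theta$, so part (1) cannot be improved. Lemma \ref{lem:fiber} shows that only one real parameter is then lost: the skeleton and $p$ together determine $\theta$.

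We next turn from the law of the genealogy to its realization. The mean number of offspring of an individual that acquire no new mutation in their lifetime is
\[
R_0:=m\,e^{-w}\hat G(\nu).
\]

\begin{theorem}\label{thm:tree}
Condition on $\Omega_\infty$.
\begin{enumerate}[(1)]
\item If $R_0\le1$, the clonal tree is almost surely equal to a measurable function of $\Pi$. For each $k$, its restriction to $\{1,\dots,k\}$ can be recovered from sequencing data with probability tending to one as $n_N\to\infty$. Neither rule depends on $\theta$.
\item If $R_0>1$, every measurable function of $\Pi$, even one that depends on $\theta$, almost surely differs from the clonal tree.
\end{enumerate}
\end{theorem}

\begin{proof} Section \ref{sec:treeproof}. \end{proof}

When $w=0$, the condition $R_0\le1$ says that the effective mutation rate $\nu/\lambda$ is at least one. When $\nu=0$, it says that $w\ge\log m$.

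The theorems rest on limit results for the two ends of the spectrum. Let $K(s)$ be the number of mutations acquired by the founder up to age $s$, and put
\[
g_j:=\frac m{m-1}\int_0^\infty e^{-s}E[K(s);Z(s)=j]\,ds,\qquad j\ge1 .
\]

\begin{proposition}\label{prop:small}
Almost surely on $\Omega_\infty$, we have $M(t)/Z(t)\to\sum_jg_j<\infty$ and
\[
\sum_{j\ge1}2^{-j}\,\big|S_j(t)/Z(t)-g_j\big|=O(e^{-\delta t}).
\]
Moreover,
\begin{equation}\label{eq:identity}
\sum_{j\ge1}(1-p^j)\,g_j=q\Big(\nu+\frac{m}{m-1}\,w\Big).
\end{equation}
\end{proposition}

\begin{proof} Section \ref{sec:smallproof}. \end{proof}

\begin{proposition}\label{prop:large}
Almost surely on $\Omega_\infty$:
\begin{enumerate}[(1)]
\item $\sum_i(X^i)^2<\infty$ and $\big(\sum_i(C^i(t)/Z(t)-X^i)^2\big)^{1/2}=O(e^{-\delta t})$;
\item $y\,\Pi([y,1])\to\nu+w/\beta$ as $y\to0$;
\item $y\,\#\{e:X_e\ge y,\ K_e=k\}\to m^*E[e^{-L^*};K^*=k]/\beta^*$ as $y\to0$, for each $k\ge1$.
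\end{enumerate}
\end{proposition}

\begin{proof} Section \ref{sec:largeproof}. \end{proof}

By part (2), every life history obeys the same $1/f$ law, up to one constant. Theorem \ref{thm:sequencing} thus recovers information that is absent from the first-order shape of the large-frequency spectrum. Part (3) is the simplest example.

\subsection{Special case: Cell division}

\begin{corollary}\label{cor:cells}
Let $u_0+u_2=1$ and condition on $\Omega_\infty$.
\begin{enumerate}[(1)]
\item Let $\nu=0$. As $y\to0$, the empirical law of the multiplicities of the atoms of $\Pi$ in $[y,1]$ converges almost surely to the law of a $\mathrm{Poisson}(wH^\circ)$ variable conditioned to be positive, where $P(H^\circ=h)=qp^{h-1}$ for $h\ge1$. The limit does not depend on $G$.
\item Let $w=0$. All birth-death processes with a given $\nu$ have the same skeleton, so Theorem \ref{thm:sequencing}(3) applies to any two of them.
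\item Let $w=0$. If $G$ is known to have bounded support, or is known to be a gamma law with shape greater than one, then $\theta$, and in particular $p$, can be estimated consistently from sequencing data.
\end{enumerate}
\end{corollary}

\begin{proof} Section \ref{sec:corproof}. \end{proof}

So even when no mutations are tied to division, cell death is invisible in bulk data only for particular families of lifetime distributions. The exponential family is one of them.

\subsection{Connection to previous results}

For exponential $G$ and $w=0$, the limits in Proposition \ref{prop:small} are those of \cite{glz}. For general $G$, convergence of this kind belongs to Nerman's theory \cite{nerman}; what we need in addition is the error bound and \eqref{eq:identity}. Our proof uses the decomposition into entrances and exits from \cite{glz}, and a centering of characteristics of the kind used by Iksanov, Kolesko and Meiners \cite{ikm}. Cheek and Antal \cite{cheek} found the limiting spectrum, with its clusters, for a Yule process with mutations at division. They conjectured its form with cell death, in a finite sites model that also allows selection. Proposition \ref{prop:large}(1) gives the corresponding limit in our neutral infinite sites model.

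Werner et al.~\cite{werner} used the number of mutations per branch to separate the mutation rate from cell survival, an idea that Corollary \ref{cor:cells}(1) shares. They obtain the branches from multi-region sequencing. Dieselhorst and Stadler \cite{ds} showed that mutations at births restore the identifiability of time-dependent birth-death models from a phylogeny. Hoffmann and Olivier \cite{ho} estimate an age-dependent division rate nonparametrically from observed lifetimes. All three works start from richer data than one spectrum. For the different problem of inferring past population sizes from the SFS, the expected spectrum does not identify the model in general \cite{myers}.

Sum relations between mutation frequencies are the basis of methods for clonal reconstruction such as \cite{strino,jiao}, and the solution is often not unique \cite{qi}. We are not aware of an earlier nonparametric consistency theorem based on one spectrum of a branching process, or of an earlier threshold like the one in Theorem \ref{thm:tree}.

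\section{Proof of Theorems \ref{thm:complete} and \ref{thm:sequencing}}\label{sec:mainproof}

We first show that sum relations in $\Pi$ reflect the genealogy. We then use them to define statistics that determine $\theta^*$ and can be read from noisy data. Throughout this section we condition on $\Omega_\infty$.

\subsection{Sum relations between frequencies}

Let $\partial e$ be the set of infinite lines of descent through the branch $e$. A set $\{e_1,\dots,e_k\}$ of $k\ge2$ branches is a \emph{cut} of $e$ if $\partial e$ is the disjoint union of the $\partial e_i$. In that case $X_e=\sum_iX_{e_i}$. More generally, call a signed sum $\sum_i\pm X_{e_i}$ over distinct branches \emph{forced} if the function $\sum_i\pm1_{\partial e_i}$ vanishes identically. Forced sums are zero.

\begin{lemma}\label{lem:separation}
There is a constant $A$ such that almost surely, for all small enough $y$, every signed sum over distinct branches of frequency at least $y$ is either forced or has absolute value at least $\exp(-y^{-A})$.
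\end{lemma}

\begin{proof} Section \ref{sec:sepproof}. \end{proof}

Since every branch has at least two children, distinct branches have distinct frequencies. Also, for distinct branches, $X_e=X_{e_1}+\dots+X_{e_k}$ holds only if $\{e_1,\dots,e_k\}$ is a cut of $e$.

\subsection{Pattern statistics}

A \emph{pattern} $\bt$ is a finite plane tree, with root $o$, in which no vertex has exactly one child. A \emph{copy} of $\bt$ assigns a visible branch $e_a$ to each vertex $a$, so that the children of each internal vertex $a$ are mapped bijectively onto a cut of $e_a$. The \emph{label} of the copy is $(K_{e_a},X_{e_a}/X_{e_o})_{a\in\bt}$.

A cut of $e$ with $k$ members is the leaf set of a subtree rooted at $e$ whose internal vertices keep all their children. This subtree is a pattern with at most $2k-1$ vertices, and its shape determines the cut. Hence the number of copies of $\bt$ with a given root is bounded by a constant depending only on $\bt$. We can therefore define a finite measure $T_\bt$ on labels by
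\begin{equation}\label{eq:Tdef}
T_\bt(\psi):=\frac1{\beta^*}\,E\Big[W^*\sum\psi(\text{label})\Big],
\end{equation}
where the sum is over the copies of $\bt$ rooted at the first branch.

Fix a sequence $(\bt_j,\psi_j)_{j\ge1}$ with the following properties. At most $j$ copies of $\bt_j$ can share a root. The function $\psi_j$ takes values in $[0,1]$, is $j$-Lipschitz in the frequency ratios, and vanishes if some ratio is at most $1/j$. For each $\bt$, the $\psi_j$ with $\bt_j=\bt$ determine finite measures on $(\mathbb N\times(0,\infty))^\bt$. To obtain such a sequence, enumerate countable families of compactly supported Lipschitz functions and insert zero functions as needed. Put
\[
T_j(\theta):=T_{\bt_j}(\psi_j),\qquad V_j(y):=y\sum\psi_j(\text{label}),
\]
where the last sum is over all copies of $\bt_j$ whose root has frequency at least $y$. Finally, let $\Theta_J$ be the set of $\theta\in\Theta$ for which the density of $G$, $E[L]$, $E[\xi^2]$, $w+\nu$ and $1/(w+\nu)$ are all at most $J$.

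\begin{lemma}\label{lem:statistics}
\begin{enumerate}[(1)]
\item Almost surely, $\sum_j2^{-j}|V_j(y)-T_j(\theta)|=O(y^\delta)$ as $y\to0$.
\item Each $\Theta_J$ is compact, and $\theta^*$, $p$, $T_j(\theta)$ and $g_j(\theta)$ are continuous functions of $\theta$ on $\Theta_J$.
\end{enumerate}
\end{lemma}

\begin{proof} Section \ref{sec:statproof}. \end{proof}

\begin{lemma}\label{lem:inversion}
Let $\theta,\tilde\theta\in\Theta$ satisfy $T_j(\theta)=T_j(\tilde\theta)$ for all $j$. Then $\theta^*=\tilde\theta^*$. If moreover $w>0$, or $g_j(\theta)=g_j(\tilde\theta)$ for all $j$, then $\theta=\tilde\theta$.
\end{lemma}

\begin{proof} Section \ref{sec:invproof}. \end{proof}

\subsection{Reading the statistics from data}\label{sec:reading}

For the complete spectrum put $n:=Z(t)$ and $\hat X^i:=C^i(t)/n$. For sequencing data put $\hat X^i:=\hat C^i/n$. Set
\[
y:=1/\log\log n,\qquad \eta:=\exp(-\sqrt{\log n}).
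\]
Keep the values $\hat X^i\ge y^2$. For large $n$, the unreported counts of one are below this level. Sort the values and split them into \emph{clusters} at every gap larger than $\eta$. The \emph{size} of a cluster is its number of mutations, and its \emph{position} is its smallest value. Declare two or more other clusters to be a cut of a given cluster if the sum of their positions is within $\eta$ of its position. Define $\hat T_j$ like $V_j(y)$, using clusters, sizes, positions and declared cuts in place of visible branches, mutation counts, frequencies and cuts. For two sequences, write $\dist(T,T'):=\sum_j2^{-j}\min(1,|T_j-T'_j|)$.

\begin{lemma}\label{lem:data}
The following hold almost surely for all large $t$ in the case of the complete spectrum, and with probability tending to one as $n_N\to\infty$ in the case of sequencing data.
\begin{enumerate}[(1)]
\item Each cluster consists of mutations from one branch, and different clusters come from different branches. Every visible branch of frequency at least $2y^2$ has all its mutations in one cluster. The declared cuts are exactly the true cuts among the branches represented by clusters.
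\item $\dist(\hat T,T(\theta))\le y^{\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof} Section \ref{sec:dataproof}. \end{proof}

\subsection{Construction of the estimators}\label{sec:estimator}

Put $\ve_n:=1/\log(1/y)$. For sequencing data, say that $\theta'\in\Theta$ \emph{fits} if $\dist(\hat T,T(\theta'))\le\ve_n$. For the complete spectrum, require also that $\dist\big((S_j(t)/n)_j,g(\theta')\big)\le\ve_n$. Take the smallest $J$ such that $\Theta_J$ contains a life history that fits, and let $\hat\theta$ be one of them. If nothing fits, or if $n$ is too small for these definitions, let $\hat\theta$ be a fixed element of $\Theta$. The data take countably many values, so $\hat\theta$ is measurable.

Choose $J_0$ with $\theta\in\Theta_{J_0}$. By Lemma \ref{lem:data} and Proposition \ref{prop:small}, the true $\theta$ fits, almost surely eventually or with probability tending to one. When it does, $\hat\theta$ belongs to
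\[
\{\theta'\in\Theta_{J_0}:\dist(T(\theta'),T(\theta))\le2\ve_n\}.
\]
By Lemma \ref{lem:statistics}(2), these compact sets decrease to $\{\theta'\in\Theta_{J_0}:T(\theta')=T(\theta)\}$, so they eventually lie in any neighborhood of that set. By Lemma \ref{lem:inversion}, all its elements have skeleton $\theta^*$, and it equals $\{\theta\}$ if $w>0$. This proves parts (1) and (2) of Theorem \ref{thm:sequencing}. For the complete spectrum we also have $\dist(g(\hat\theta),g(\theta))\le2\ve_n$, and the limiting set is always $\{\theta\}$. Since $\tau_N\to\infty$, Theorem \ref{thm:complete} follows.

\subsection{Proof of Theorem \ref{thm:sequencing}(3)}

Write $F^i:=C^i(\tau_N)/Z(\tau_N)$. With independent uniform variables $U^i_1,\dots,U^i_n$, realize $\hat C^i$ as the number of $U^i_l$ below $F^i$. Define an ideal count in the same way from $X^i$. Suppose that the two counts differ and one of them is at least $2$. Then one uniform lies between $F^i$ and $X^i$, and another lies below their maximum. Given the population, the reported data therefore differ from their ideal version with probability at most
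\[
n^2\sum_i|F^i-X^i|(F^i+X^i)\le n^2\,\|F-X\|_{\ell^2}\big(\|F\|_{\ell^2}+\|X\|_{\ell^2}\big).
\]
We have $N\le Z(\tau_N)=O(e^{\tau_N})$ by \eqref{eq:Z} below. So by Proposition \ref{prop:large}(1), the bound is almost surely $O(n^2N^{-\delta})$, which tends to zero for $n\le N^{\delta/3}$. By bounded convergence, the law of the data approaches that of the ideal data in total variation. The latter depends only on the law of $\Pi$, which depends only on $\theta^*$ by \eqref{eq:Xstar} below. \qed

\section{Application: Estimation of the extinction probability for an unknown lifetime distribution}\label{sec:application}

Let $w=0$. The estimator of $p$ in \cite{glz} equates $S_1(t)/M(t)$ with its limit for a birth-death process, which is $-1/\log q-q/p$. Suppose that cells never die and always divide in two. Then $\sum_jg_j=\nu$ by \eqref{eq:identity}, and
\[
\frac{g_1}{\sum_jg_j}=2\int_0^\infty se^{-s}P(L>s)\,ds .
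\]
As $G$ concentrates at the doubling time $\log2$, this ratio tends to $1-\log2\approx0.307$. The birth-death formula takes this value at $p\approx0.92$, whereas the true value is $0$.

Identity \eqref{eq:identity} gives an explicit estimator without this defect. With $y=1/\log\log Z(t)$, put
\begin{gather*}
\hat\nu:=y\sum_{j\ge yZ(t)}S_j(t),\\
\hat p:=\sup\Big\{x\in[0,1):\sum_{j\ge1}\frac{S_j(t)}{Z(t)}\cdot\frac{1-x^j}{1-x}\le\hat\nu\Big\},
\end{gather*}
where $\sup\varnothing:=0$.

\begin{corollary}
For every $\theta\in\Theta$ with $w=0$, almost surely on $\Omega_\infty$, $(\hat\nu,\hat p)\to(\nu,p)$ as $t\to\infty$, and hence also along $\tau_N$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:large}(1), $\hat\nu/y$ lies between $\Pi([y+\ve,1])$ and $\Pi([y-\ve,1])$ for some $\ve=O(e^{-\delta t})=o(y)$. So $\hat\nu\to\nu$ by Proposition \ref{prop:large}(2). By Proposition \ref{prop:small} and Scheff\'e's lemma, $(S_j(t)/Z(t))_j\to(g_j)_j$ in $\ell^1$. The increasing function of $x$ in the definition of $\hat p$ thus converges pointwise to
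\begin{equation}\label{eq:Phi}
\Phi(x):=\sum_{j\ge1}g_j\,(1+x+\dots+x^{j-1}).
\end{equation}
This function is strictly increasing on $[0,1)$, because $g_j>0$ for some $j\ge2$. By \eqref{eq:identity}, $\Phi(p)=\nu$.
\end{proof}

\section{Proofs}

\subsection{A law of large numbers with an error bound}

The next lemma will be applied to three different processes. It concerns any supercritical Bellman-Harris process whose lifetime law has a bounded density and whose offspring law has finite variance. We allow $u_1>0$ and any growth rate $\lambda>0$, and define $\beta$, $W$ and $X_v$ with $e^{-\lambda\,\cdot}$ in place of $e^{-\,\cdot}$. Each individual may carry a mark, with the triples of lifetime, offspring number and mark independent and identically distributed. For a functional $\varphi$ of the marked tree, $\varphi_v$ denotes its value on the subtree of $v$.

\begin{lemma}\label{lem:lln}
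There are $\kappa\in(\lambda/2,\lambda)$ and $C$ such that the following hold for all $B\ge1$.
\begin{enumerate}[(1)]
\item Let $(\varphi(s))_{s\in\mathbb R}$ be nonnegative and nondecreasing in $s$, and suppose that $E[\varphi(s)+\varphi(s)^2]\le B\min(e^{2\lambda s},e^{\lambda s/2})$. Put
\[
Z^\varphi(t):=\sum_v\varphi_v(t-b_v),\qquad A_\varphi:=\beta^{-1}\int_{\mathbb R} e^{-\lambda s}E[\varphi(s)]\,ds .
\]
Then $D_\varphi:=\sup_{t\ge0}e^{-\kappa t}|Z^\varphi(t)-A_\varphi We^{\lambda t}|$ satisfies $\|D_\varphi\|_2\le CB$.
\item Let $\Psi\ge0$ satisfy $E[(\Psi+\Psi^2)(W^2+W^{1/2})]\le B$. There is $D_\Psi$ with $\|D_\Psi\|_2\le CB$ such that on $\{W>0\}$, for $0<y\le1/W$,
\[
\Big|y\sum_v\Psi_v1_{\{X_v\ge y\}}-\frac{E[\Psi W]}{\lambda\beta}\Big|\le D_\Psi W^{-\kappa/\lambda}y^{1-\kappa/\lambda}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be the renewal measure of the law $me^{-\lambda l}G(dl)$, which has a density, mean $\beta$ and a finite exponential moment. By Stone's decomposition \cite[Theorem VII.2.10]{asmussen}, $U=U_1+U_2$, where $U_1$ has a bounded density $1/\beta+O(e^{-\ve s})$ and $U_2([s,\infty))=O(e^{-\ve s})$ for some $\ve>0$. We have
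\[
e^{-\lambda t}E[Z^\varphi(t)]=\int z(t-s)\,U(ds),\qquad z(s):=e^{-\lambda s}E[\varphi(s)]\le Be^{-\lambda|s|/2}.
\]
After decreasing $\ve$, which we take below $\lambda/4$, it follows that $\Delta(t):=E[Z^\varphi(t)]-A_\varphi e^{\lambda t}$ satisfies $|\Delta(t)|\le CBe^{(\lambda-\ve)t}$ for $t\ge0$. This also holds for $t<0$, where $|\Delta(t)|\le CBe^{\lambda t}$.

Conditioning on the founder gives $\Delta(s)=E[\varphi(s)]+mE[\Delta(s-L)]$. Therefore
\[
\chi(s):=\varphi(s)+\xi\Delta(s-L)-\Delta(s)
\]
has mean zero, and $E[\chi(s)^2]\le CB^2e^{2(\lambda-\ve)s}$. Given the generations before $d$, the variables $\chi_v(t-b_v)$ with $|v|=d$ are independent and centered. Hence
\[
\Big\|\sum_{|v|=d}\chi_v(t-b_v)\Big\|_2\le CBe^{(\lambda-\ve)t}\big(m\hat G(2\lambda-2\ve)\big)^{d/2},
\]
which is summable in $d$ because $2\lambda-2\ve>\lambda$. By telescoping,
\[
\sum_{|v|<d}\chi_v(t-b_v)=\sum_{|v|<d}\varphi_v(t-b_v)+\sum_{|v|=d}\Delta(t-b_v)-\Delta(t).
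\]
The second sum on the right equals $-A_\varphi e^{\lambda t}W^{(d)}$ plus a nonnegative term with mean $E\sum_{|v|\ge d}\varphi_v(t-b_v)$, and this mean tends to zero. Letting $d\to\infty$, we find that $\mathcal E(t):=|e^{-\lambda t}Z^\varphi(t)-A_\varphi W|$ satisfies $\|\mathcal E(t)\|_2\le CBe^{-\ve t}$.

Put $t_k:=(2/\ve)\log k$, so that $\|\mathcal E(t_k)\|_2\le CBk^{-2}$. Since $Z^\varphi$ is nondecreasing and $t_{k+1}-t_k\le C/k$, we have $\mathcal E(t)\le C(\mathcal E(t_k)+\mathcal E(t_{k+1})+A_\varphi W/k)$ on $[t_k,t_{k+1}]$. Thus
\[
\sup_{t\ge0}e^{\ve t/4}\mathcal E(t)\le C\sum_{k\ge1}k^{1/2}\mathcal E(t_k)+CA_\varphi W .
\]
This proves (1) with $\kappa=\lambda-\ve/4$.

(2) Apply (1) to $\varphi(s)=\Psi1_{\{We^{\lambda s}\ge1\}}$. Then $A_\varphi=E[\Psi W]/(\lambda\beta)$, and $Z^\varphi(t)=\sum_v\Psi_v1_{\{X_v\ge y\}}$ when $e^{-\lambda t}=yW$.
\end{proof}

We return to $\lambda=1$. Set $Z(s):=0$ for $s<0$ and $\zeta:=(1-1/m)/\beta$. Applying the lemma to $1_{\{s\ge0\}}$ and $1_{\{s\ge L\}}$ gives
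\begin{equation}\label{eq:Z}
D:=\sup_{s\in\mathbb R}e^{-\kappa s}|Z(s)-\zeta We^s|\in L^2 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:small}}\label{sec:smallproof}

Set $K(s):=0$ for $s<0$. Then $S_j=Z^\varphi$ for $\varphi(s)=K(s)1_{\{Z(s)=j\}}$. Write $1_{\{Z(s)=j\}}=I^+_j(s)-I^-_j(s)$, where $I_j^+$ and $I_j^-$ count the sojourns of $Z$ in $j$ that have begun and ended by time $s$. Offspring numbers are independent of lifetimes, so the successive values of $Z$ form a random walk with positive drift, stopped at zero. Hence $I^\pm_j$ is bounded by a variable with a geometric tail, uniformly in $j$. Also $K(s)$ is dominated by a Poisson variable with mean $w+\nu s$.

Lemma \ref{lem:lln}(1) therefore applies to $K(s)I_j^\pm(s)$, with $B$ independent of $j$. It gives $|S_j(t)-\zeta g_jWe^t|\le D_je^{\kappa t}$ with $\sum_j2^{-j}D_j<\infty$ almost surely. For $M(t)$, apply it to $K(s)$ and $K(s)1_{\{Z(s)=0\}}$. This gives $e^{-t}M(t)\to\zeta W\sum_jg_j$, with a finite sum. Dividing by $Z(t)$ and using \eqref{eq:Z} proves the limits.

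Given the history up to time $s$, the population survives with probability $1-p^{Z(s)}$. On the other hand, $\Omega_\infty$ depends only on the offspring numbers, so it is independent of $K(s)$. Thus
\[
\sum_j(1-p^j)E[K(s);Z(s)=j]=E[K(s);\Omega_\infty]=q\big(w+\nu E[\min(s,L)]\big).
\]
Since $\int_0^\infty e^{-s}E[\min(s,L)]\,ds=1-\hat G(1)=1-1/m$, we obtain \eqref{eq:identity}. \qed

\subsection{Proof of Proposition \ref{prop:large}}\label{sec:largeproof}

(1) If mutation $i$ arises in $v$, then $C^i(t)$ differs from the size of the subtree population of $v$ by at most one, and they agree for $t<b_v$. With $Y^i:=e^{-b_v}W_v$, it follows from \eqref{eq:Z} that
\[
\sum_i\big(C^i(t)-\zeta e^tY^i\big)^2\le e^{2\kappa t}\sum_vK_v(1+D_v)^2e^{-2\kappa b_v}.
\]
Splitting at the first division gives $D\le1+\sum_{k\le\xi}D_k$, where $D_k$ refers to the $k$-th child, and this bound is independent of $K$. So $E[K(1+D)^2]<\infty$. Since $m\hat G(2\kappa)<1$, the last sum has finite mean. In the same way, $\sum_i(Y^i)^2$ has finite mean. Now divide by $Z(t)=\zeta We^t+O(e^{\kappa t})$.

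(2) Apply Lemma \ref{lem:lln}(2) with $\Psi=K$. The moment condition holds because $W=e^{-L}\sum_{k\le\xi}W_k$, where the sum is independent of $(L,K)$. The limit is $E[KW]/\beta=mE[(w+\nu L)e^{-L}]/\beta=\nu+w/\beta$.

(3) The number of prolific individuals alive at time $t$ is $Z^\varphi(t)$ for $\varphi(s)=1_{\Omega_\infty}(1_{\{s\ge0\}}-1_{\{s\ge L\}})$. By Lemma \ref{lem:lln}(1), it is asymptotic to $q\zeta We^t$. It is also the size of the process of branches, so it is asymptotic to $\zeta^*W^*e^t$. Hence $W^*$ is a deterministic multiple of $W$ on $\Omega_\infty$. The same holds in every subtree, and therefore
\begin{equation}\label{eq:Xstar}
X_e=e^{-b_e}W^*_e/W^* .
\end{equation}
We may thus apply Lemma \ref{lem:lln}(2) to the process of branches. The choice $\Psi=1_{\{K^*=k\}}$ gives (3). \qed

The choice $\Psi=1$ shows that almost surely
\begin{equation}\label{eq:count}
\#\{e:X_e\ge y\}=O(1/y).
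\end{equation}

\subsection{Proof of Lemma \ref{lem:separation}}\label{sec:sepproof}

We work with the process of branches and drop the stars. Call $Y_e:=e^{-b_e}W_e=WX_e$ the \emph{mass} of $e$. We first show that
\begin{equation}\label{eq:smallball}
P(W<e^{-x})\le Cx^{-1/2},\qquad x\ge1 .
\end{equation}
Choose $c$ with $P(W<e^{-c})\le1/2$. For large $x$, take the complete binary subtree formed by first and second children, with between $\sqrt x$ and $2\sqrt x$ leaves. The total length of its internal branches exceeds $x-c$ with probability at most $Cx^{-1/2}$. Otherwise, $W<e^{-x}$ requires $W_e<e^{-c}$ at every leaf, which has probability at most $2^{-\sqrt x}$. This proves \eqref{eq:smallball}.

Let $y=e^{-r}$ with $r$ a positive integer, and let $d$ be the smallest integer with $\rho^d\le y^5$. Put $\Gamma:=m^d/y$, so that $1/y\le\Gamma\le y^{-C}$. Let $\cT$ be the set of branches in generations $0,\dots,d$. Then $E|\cT|\le Cm^d$ and $E\sum_{|e|=d}Y_e^2=\rho^dE[W^2]$. By Markov's inequality and \eqref{eq:smallball}, outside an event of probability $Cy$ we have
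\[
|\cT|\le\Gamma,\qquad \sum_{e\in\cT}L_e\le\Gamma,\qquad Y_e<y^2\ \text{ and }\ W_e\ge e^{-\Gamma^2}\ \text{ for all }|e|=d .
\]
Then $Y_e\ge z:=e^{-\Gamma-\Gamma^2}$ for all $|e|=d$, and every branch with mass at least $y^2$ lies in $\cT$.

Now condition only on the offspring numbers, and suppose that $|\cT|\le\Gamma$. There are at most $3^\Gamma$ signed sums of masses over $\cT$. If such a sum $\Sigma$ is not forced, it equals $\sum_{|e|=d}n_eY_e$ with integers $n_e$ that are not all zero. Fix $e$ with $n_e\ne0$, and condition on all lengths except $L_e$. Only the term $n_eY_e$ depends on $L_e$, and it is a constant multiple of $e^{-L_e}$. On the interval where $Y_e\ge z$, the sum is therefore monotone in $L_e$ with slope at least $z$ in absolute value. Since $L_e$ has a bounded density,
\[
P\big(|\Sigma|\le e^{-\Gamma^3},\ Y_e\ge z\mid\text{offspring numbers}\big)\le Ce^{-\Gamma^3}/z .
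\]
A union bound over the signed sums gives $C3^\Gamma e^{-\Gamma^3}/z\le Cy$.

By the Borel-Cantelli lemma, almost surely for all large $r$, every signed sum of masses at least $y^2$ is forced or exceeds $e^{-\Gamma^3}$ in absolute value. For large $r$ we also have $y\le W\le e^{\Gamma^3}$. So every unforced sum of frequencies at least $y$ exceeds $e^{-2\Gamma^3}$ in absolute value. Rounding a general $y$ down to a number $e^{-r}$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:statistics}}\label{sec:statproof}

(1) Apply Lemma \ref{lem:lln}(2) to the process of branches, taking for $\Psi$ the sum of $\psi_j$ over the copies of $\bt_j$ rooted at the first branch. Since $0\le\Psi\le j$, we can take $B=Cj^2$. The resulting variables $D_\Psi$ are almost surely summable against $2^{-j}$.

(2) The bounds defining $\Theta_J$ give tightness and are preserved under limits. The mean $m$ is continuous by uniform integrability. So the relation $m\hat G(1)=1$ is preserved, and it forces $m>1$. Hence $\Theta_J$ is compact.

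Let $\theta_k\to\theta$ in $\Theta_J$. The generating functions and their derivatives converge uniformly on $[0,1]$. Since $f(x)>x$ on $[0,p)$ and $f(x)<x$ on $(p,1)$, the values of $p$ converge, and then so do those of $\gamma$. By Section \ref{sec:asymptotic}, the skeletons converge, as do $\beta^*$ and $\rho^*<1$, and $E[(\xi^*)^2]$ stays bounded.

Couple the processes of branches so that for each Ulam-Harris label, the length converges almost surely and the numbers of mutations and children are eventually constant. The martingales defining the $W^*_e$ converge in $L^2$ uniformly in $k$. So the $W^*_e$ converge in probability as $k\to\infty$ and are bounded in $L^2$. The sum in \eqref{eq:Tdef} is a bounded continuous function of finitely many of these variables. Hence $T_j(\theta_k)\to T_j(\theta)$.

Couple the original processes in the same way, using common Poisson processes for the mutations. For fixed $s>0$, almost surely only finitely many individuals are born by time $s$, and no life ends at $s$. So $(K(s),Z(s))$ is eventually constant in $k$. Dominated convergence gives $g_j(\theta_k)\to g_j(\theta)$. \qed

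\subsection{Proof of Lemma \ref{lem:inversion}}\label{sec:invproof}

We first describe the life histories that share a skeleton.

\begin{lemma}\label{lem:fiber}
Let $\theta^*=\tilde\theta^*$. Then $(w,\nu)=(\tilde w,\tilde\nu)$. If $p<\tilde p$, then $\gamma<\tilde\gamma$. If $p=\tilde p$ or $w>0$, then $\theta=\tilde\theta$.
\end{lemma}

\begin{proof}
The variables $\Lambda^*-\nu L^*$ and $\Lambda^*-\tilde\nu L^*$ both take countably many values, while $L^*$ has a density. So $\nu=\tilde\nu$. The smallest value of $\Lambda^*-\nu L^*$ is then $w=\tilde w$.

By \eqref{eq:skeleton}, $(f^*)'(s)=(f'(p+qs)-\gamma)/(1-\gamma)$. The right side is real analytic and strictly increasing on $[-p/q,1)$. Since $u_1=0$, its value at $-p/q$ is $-\gamma/(1-\gamma)$. The corresponding function for $\tilde\theta$ agrees with it on $[0,1)$, hence wherever both are defined. If $p<\tilde p$, then $-\tilde p/\tilde q<-p/q$, and so $\gamma<\tilde\gamma$. If $p=\tilde p$, then $\gamma=\tilde\gamma$, and \eqref{eq:skeleton} gives $f=\tilde f$ and $G=\tilde G$. Finally, if $w>0$, then $\gamma=P(\Lambda^*-\nu L^*>w)=\tilde\gamma$, which forces $p=\tilde p$.
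\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inversion}]
The numbers $T_j$ determine all the measures $T_\bt$. We recover the skeleton from these measures in three steps, dropping the stars.

\emph{Step 1: the law of $(L,K)$ on $\{K\ge1\}$, up to a constant.} Let $d\ge2$ be the smallest $k$ with $u_k>0$. Every cut has at least $d$ members, and a cut with exactly $d$ members is the set of children of a branch. So $d$ is the smallest number of leaves of a star $\bt$ with $T_\bt\ne0$, and it is determined. Let $\bt'$ be the star with leaves $1,\dots,d$. Let $\bt''$ be obtained from it by attaching leaves $11,\dots,1d$ to the leaf $1$. Denote the frequency ratios in a label by $x_a$. For $z\in[0,1]$ and $k\ge1$, take
\[
\psi':=x_1^z\,x_2^{1-z},\qquad \psi'':=1_{\{K_1=k\}}\,x_{11}^z\,x_2^{1-z}.
\]
The exponents sum to one, so the factor $W$ in \eqref{eq:Tdef} cancels the denominators:
\[
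W\psi'=e^{-L_o}W_1^zW_2^{1-z},\qquad W\psi''=1_{\{K_1=k\}}e^{-L_o}e^{-zL_1}W_{11}^zW_2^{1-z}.
\]
Put $h(z):=E[W^z;K\ge1]\in(0,\infty)$. By independence,
\begin{align*}
\beta\,T_{\bt'}(\psi')&=d!\,u_d\,E[e^{-L};K\ge1]\,h(z)h(1-z)h(0)^{d-2},\\
T_{\bt''}(\psi'')&=T_{\bt'}(\psi')\cdot d!\,u_d\,h(0)^{d-1}\cdot E[e^{-zL};K=k].
\end{align*}
Thus $E[e^{-zL};K=k]$ is determined for all $z\in[0,1]$ and $k\ge1$, up to one positive factor.

\emph{Step 2: the law of $(L,\Lambda)$.} Let $\sigma(dl,dx):=xe^{-x}P(L\in dl,\Lambda\in dx)$. Then
\[
k!\,E[e^{-zL};K=k]=\int e^{-zl}x^{k-1}\,\sigma(dl,dx).
\]
For fixed $z$, these are the moments of a measure in $x$ with a finite exponential moment, so they determine it. Uniqueness of Laplace transforms in $l$ then determines $\sigma$ up to a constant. Since $\Lambda>0$ almost surely, dividing by $xe^{-x}$ and normalizing gives the law of $(L,\Lambda)$. This determines the law of $(L,K)$, and also $m=1/\hat G(1)$ and $\beta$.

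\emph{Step 3: the offspring law.} Let $\bt$ be the star with $k$ leaves. Classify the cuts of size $k$ by the pattern $\mathbf s$ of which they are the leaves. Given that the tree begins with $\mathbf s$, we have $W=\sum_ae^{-(b_a+L_a)}\sum_{i\le\xi_a}W_{ai}$, summed over the leaves $a$. The inner sums have mean $m$ and are independent of the lengths and mutations in $\mathbf s$. Hence
\[
T_\bt(1)=\frac{k!\,m}{\beta}\sum_{\mathbf s}Q(\mathbf s)\prod_{a\text{ internal in }\mathbf s}u_{\deg(a)},
\]
where $\mathbf s$ ranges over the patterns with $k$ leaves, $\deg(a)$ is the number of children of $a$, and
\[
Q(\mathbf s):=E\Big[\sum_{a\text{ leaf}}e^{-(b_a+L_a)};\ \text{the root and all leaves are visible}\Big]>0 .
\]
Here independent copies of $(L,K)$ are attached to the vertices of $\mathbf s$, so $Q(\mathbf s)$ is known from Step 2. The star contributes a known positive multiple of $u_k$. All other patterns involve only $u_2,\dots,u_{k-1}$. By induction, $u$ is determined.

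This proves $\theta^*=\tilde\theta^*$. If $w>0$, Lemma \ref{lem:fiber} gives $\theta=\tilde\theta$. If $w=0$ and the $g_j$ agree, then by \eqref{eq:identity} both $p$ and $\tilde p$ solve $\Phi(x)=\nu$, where $\Phi$ is the strictly increasing function \eqref{eq:Phi}. So $p=\tilde p$, and Lemma \ref{lem:fiber} applies again.
\end{proof}

\subsection{Proof of Lemma \ref{lem:data}}\label{sec:dataproof}

We first show that for some $\delta>0$, in the sense of the lemma,
\begin{equation}\label{eq:accuracy}
\sup_i|\hat X^i-X^i|\le\ve:=n^{-\delta}.
\end{equation}
For the complete spectrum, this follows from Proposition \ref{prop:large}(1) and \eqref{eq:Z}. For sequencing data, the same results show that $F^i:=C^i(\tau_N)/Z(\tau_N)$ is uniformly within $O(N^{-\delta})$ of $X^i$, and that $\sum_i(F^i)^2=O(1)$. Since $n\le N$, it remains to compare $\hat X^i$ with $F^i$. Condition on the population and put $a:=n^{-1/4}$.

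There are $O(\sqrt n)$ mutations with $F^i>a/6$. By Hoeffding's inequality \cite{hoeffding}, valid with or without replacement, each has $|\hat X^i-F^i|>a$ with probability at most $2e^{-2\sqrt n}$. If $F^i\le a/6$, such a deviation requires $\hat C^i\ge k:=\lceil na\rceil$. This has probability at most
\[
\binom nk(F^i)^k\le(eF^i/a)^k\le(eF^i/a)^2\,2^{2-k}.
\]
The sum of all these bounds tends to zero, which proves \eqref{eq:accuracy}.

(1) Assume \eqref{eq:accuracy}, with $n$ large. Every retained mutation lies on a branch of frequency at least $y^2/2$, and by \eqref{eq:count} there are $O(y^{-2})$ such branches. The observed value of any signed sum over them thus has error $O(y^{-2}\ve)$. By the choice of $y$ and $\eta$,
\[
y^{-2}\ve\ \ll\ \eta\ \ll\ \exp\big(-(2/y^2)^A\big).
\]
By Lemma \ref{lem:separation}, the observed value is at most $\eta$ in absolute value exactly when the sum is forced. Moreover, the observed frequencies of two mutations on the same branch differ by at most $2\ve<\eta$. This proves (1).

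(2) Let $j\le1/(4y)$, and consider a copy of $\bt_j$ whose root has frequency at least $y-\ve$. There are $O(j/y)$ of them, and they include all copies counted in $\hat T_j$. If a member of the copy has frequency below $3y^2$, its ratio is at most $4y\le1/j$, in the true label and also in the observed label if the copy is counted. Then $\psi_j$ vanishes on both. Otherwise, by (1), the copy is detected with the correct cluster sizes, and its ratios have error $O(\ve/y)$. Hence
\[
\frac{y}{y+\ve}V_j(y+\ve)-O(j^2\ve/y)\le\hat T_j\le\frac{y}{y-\ve}V_j(y-\ve)+O(j^2\ve/y),
\]
uniformly in $j\le1/(4y)$. The larger $j$ contribute $O(2^{-1/(4y)})$ to the distance. Since $T_j\le Cj$, Lemma \ref{lem:statistics}(1) gives $\dist(\hat T,T(\theta))=O(y^\delta)$. Decreasing $\delta$ removes the constant. \qed

\subsection{Proof of Theorem \ref{thm:tree}}\label{sec:treeproof}

Put $\alpha:=e^{-w}\hat G(\nu)$. The mean number of invisible children of a branch is
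\[
m^*E[e^{-\Lambda^*}]=\frac{(m-\gamma)\alpha}{1-\gamma\alpha}=1+\frac{R_0-1}{1-\gamma\alpha}.
\]
From now on we work with the process of branches and drop the stars. Let $\cI(e)$ be the set of strict descendants of $e$ reached from $e$ through invisible branches only, the descendant itself being invisible. Let $\cB(e)$ be the set of visible children of members of $\{e\}\cup\cI(e)$.

\medskip
\noindent\emph{Proof of (1).} If $R_0\le1$, the invisible branches form Galton-Watson trees with mean at most one and a positive probability of having no children. So every $\cI(e)$ is finite, and $\cB(e)$ is a cut of $e$ by visible branches. Let $e'$ be a visible strict descendant of $e$. Start from $\cB(e)$, and repeatedly replace the member $a$ that is a strict ancestor of $e'$ by $\cB(a)$. This ends with a visible cut of $e$ that contains $e'$.

By Lemma \ref{lem:separation}, $e'$ therefore descends from $e$ if and only if $X_{e'}$ appears in a representation of $X_e$ as a finite sum of at least two distinct atoms of $\Pi$. Given data, declare that a cluster descends from another if it belongs to a declared cut of it. The relations among the first $k$ visible branches are witnessed by finitely many cuts, whose members all have frequency at least $2y^2$ for large $n$. Lemma \ref{lem:data}(1) completes the proof.

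\medskip
\noindent\emph{Proof of (2).} We construct infinitely many fair bits which the clonal tree reveals, but which affect $\Pi$ only through one real number.

\emph{Step 1: two large families.} If $R_0>1$, the invisible branches form supercritical Bellman-Harris processes. Their lifetime law is that of $L$ given $K=0$, and we mark each branch with its number of visible children. Apply Lemma \ref{lem:lln}(1) to the mark times $1_{\{s\ge L\}}$. On $\{|\cI(e)|=\infty\}$, the number of members of $\cB(e)$ born by time $t$ is asymptotic to a positive multiple of $e^{\lambda't}$, for some $\lambda'>0$. So for each $h>0$ and all large $r$, at least $r^2$ of them are born in $[rh,(r+1)h)$.

Recall the masses $Y_e=e^{-b_e}W_e$. The total mass of the members of $\cI(e)$ that are $d$ generations below $e$ has mean $O((mE[e^{-L};K=0])^d)$, which tends to zero. Hence
\[
Y_e=\sum_{a\in\cB(e)}Y_a .
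\]

Generation $d$ has at least $2^d$ branches, and each is independently visible with infinite $\cI(\cdot)$ with a fixed positive probability. So almost surely there are two such branches, neither an ancestor of the other. Fix two incomparable labels $e,e'$, and work on the event that both exist and have these properties. It suffices to show that on this event, a given function of $\Pi$ equals the clonal tree with probability zero.

\emph{Step 2: exchangeable pairs.} Let $\cG_0$ be generated by the sets $\cB(e)$ and $\cB(e')$ and by everything outside the subtrees rooted at their members. Given $\cG_0$, these subtrees are independent, each conditioned only on its root being visible. For such a root $a$, define its \emph{package} as its end time $b_a+L_a$, its count $K_a$, and the subtrees of its children. The package determines $Y_a$ and the masses of all descendants of $a$.

The conditional law of a package depends on $a$ only through a shift of the end time by $b_a$. Since $L$ has a density and translation is continuous in $L^1$, we can fix $h>0$ such that two of these laws are within total variation distance $1/2$ whenever $|b_a-b_{a'}|\le h$. For each large $r$, choose in a $\cG_0$-measurable way $r^2$ disjoint pairs $(a,a')\in\cB(e)\times\cB(e')$ born in $[rh,(r+1)h)$. We say that they have level $r$.

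For each pair $i$, there is a probability measure $Q_i$ such that both package laws dominate $Q_i/2$. Their product then dominates $Q_i\otimes Q_i/4$. On an enlarged probability space, we may therefore generate the pairs independently as follows. With probability $1/4$, the pair is \emph{free}: we draw a first and a second package independently from $Q_i$, and a fair bit $\omega_i$. The first goes to $a$ and the second to $a'$ if $\omega_i=1$, and the other way around if $\omega_i=0$. Otherwise we draw the two packages from the remaining law. Let $\cG$ be generated by all the randomness except the bits. If $d_i$ is the mass of the first package minus the mass of the second, then
\begin{equation}\label{eq:bits}
Y_e=Y^0+\sum_{i\text{ free}}\omega_id_i ,
\end{equation}
where $Y^0$ and the $d_i$ are $\cG$-measurable and $\sum_i|d_i|<\infty$.

The sum $Y_e+Y_{e'}$ and the total mass $W$ are $\cG$-measurable. The visible strict descendants of $e$ and $e'$ all lie in packages, where their masses and counts do not depend on the bits. Among the other branches, only $e$, $e'$ and their ancestors have masses that depend on the bits, and only through $Y_e$. Thus $\Pi$ is a function of $\cG$ and $Y_e$. On the other hand, $\cG$, $Y_e$ and the clonal tree determine every $\omega_i$, since the tree tells whether the first package of pair $i$ lies below $e$. It remains to show that, given $\cG$, no function of $Y_e$ equals the whole sequence of bits with positive probability.

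\emph{Step 3: the sum hides the bits.} For a pair of level $r$, the variables $e^{rh}Y_a$ and $e^{rh}Y_{a'}$ are, given $\cG_0$, independent copies of one atomless variable, multiplied by factors in $[e^{-h},1]$. So there is a constant $C_0$ such that $C_0^{-1}\le e^{rh}|Y_a-Y_{a'}|\le C_0$ with probability at least $7/8$. Call a pair \emph{good} if this holds and the pair is free. Given $\cG_0$, pairs are good independently with probability at least $1/8$. By Hoeffding's inequality and the Borel-Cantelli lemma, every large level $r$ has at least $r^2/16+1$ good pairs.

Condition on $\cG$. Set aside one good pair at each large level, and let $\Sigma$ be the part of the sum \eqref{eq:bits} that comes from the other good pairs. We use the classical Fourier argument for Bernoulli convolutions. For large $|t|$, let $r$ be the smallest integer with $C_0e^{-rh}|t|\le1$, so that $r$ is of order $\log|t|$. The good pairs of level $r$ satisfy $e^{-h}C_0^{-2}\le|td_i|\le1$. Hence, for a constant $c<1$,
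\[
\big|E[e^{\mathrm{i}t\Sigma}\mid\cG]\big|\le\prod_{i}|\cos(td_i/2)|\le c^{\,r^2/16},
\]
where the product is over the pairs of level $r$ that enter $\Sigma$. The bound is integrable in $t$, so $\Sigma$ has a density.

Take the pairs set aside at the $k$ levels $r,\dots,r+k-1$. Given their bits, $Y_e$ is the sum of $\Sigma$, an independent variable whose law does not depend on those bits, and a shift of size at most $kC_0e^{-rh}$. By continuity of translation in $L^1$, the $2^k$ conditional laws of $Y_e$ are within total variation distance $o(1)$ of each other as $r\to\infty$. So any function of $Y_e$ gives all $k$ bits correctly with probability at most $2^{-k}+o(1)$. Let $r\to\infty$ and then $k\to\infty$. \qed

\subsection{Proof of Corollary \ref{cor:cells}}\label{sec:corproof}

(1) Since $m^*=(m-\gamma)/(1-\gamma)$ and $\hat G(1)=1/m$,
\[
m^*E[e^{-L^*};H=h]=(1-\gamma/m)(\gamma/m)^{h-1}.
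\]
For cell division, $\gamma/m=2u_2p/(2u_2)=p$. When $\nu=0$, $K^*$ is Poisson with mean $wH$ given $(H,L^*)$. The claim follows from Proposition \ref{prop:large}(3) and from Lemma \ref{lem:lln}(2) with $\Psi=1_{\{K^*\ge1\}}$.

(2) By \eqref{eq:skeleton}, $u_2^*=1$ and $G^*$ is exponential. Its rate is $1$ because the growth rate is $1$. Also $\Lambda^*=\nu L^*$.

(3) Suppose that $\theta\ne\tilde\theta$ have the same skeleton. By Lemma \ref{lem:fiber}, we may assume that $\gamma<\tilde\gamma$. Let $\hat G_1$ and $\hat G_2$ be the Laplace transforms of their lifetime laws. By \eqref{eq:skeleton},
\[
1/\hat G_1-1=c\,(1/\hat G_2-1),\qquad c:=(1-\gamma)/(1-\tilde\gamma)>1 .
\]
So the first lifetime is the sum of a geometric number, with mean $c$, of independent copies of the second. In particular it is unbounded. If both laws are gamma, the relation reads
\[
(1+z/a)^k-1=c\,\big((1+z/\tilde a)^{\tilde k}-1\big).
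\]
Letting $z\to\infty$ gives $k=\tilde k$ and $(\tilde a/a)^k=c$. Letting $z\to0$ then gives $\tilde a/a=c$, so $k=1$.

Hence the skeleton determines $\theta$ within each of the two classes. Each class is an increasing union of compact subsets of the $\Theta_J$: require the support to lie in $[0,J]$, or the shape to lie in $[1+1/J,J]$ and the rate in $[1/J,J]$. The estimator of Section \ref{sec:estimator}, built from these subsets, is therefore consistent. \qed

\end{document}
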